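\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\begin{document}
\title{Nearest Neighbor Search for Flats in High Dimensions Using Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a data structure for approximate nearest neighbor search in which both the records and the queries are affine subspaces (flats) of $\R^d$. For fixed $j$, $k$ and $\eps$, it stores $n$ flats of dimension $j$ in space $O(nd)+n^{O((j+1)(k+1)+1/\eps^2)}$. Given a flat of dimension $k$, it finds a $(1+\eps)$-approximate nearest record in time $O(d\log n)+\mathrm{polylog}\,n$. To our knowledge, polynomial space and polylogarithmic query time were previously achieved in high dimensions only for point queries against points or lines. Even for line queries against points, the query time was about $\sqrt n$. Our main tool is a coreset of $k$ vectors that stands in for all records near the query. It defines a linear map that nearly preserves distances to the query and brings these records into a bounded ball, where a constant number of point queries suffices.
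\end{abstract}

\section{Introduction}

Nearest neighbor search usually treats records and queries as points in $\R^d$. Many objects are better described by a \emph{$k$-flat}, an affine subspace of small dimension $k$. A vector with $k$ missing entries is a $k$-flat. So is the set of linear combinations of $k$ independent dictionary vectors, and the images of an object under varying light are often modeled in the same way. In these examples $k$ is small, while $d$ and the number $n$ of records are large.

For points, approximate search has been possible since 1998 with polynomial space and query time polynomial in $d$ and $\log n$~\cite{IM,KOR}. In this paper we obtain such bounds for flats. The distance between two flats is $\dist(E,F)=\min\{|y-f| : y\in E,\ f\in F\}$, where $|\cdot|$ is the Euclidean norm.

\begin{definition}[$(j,k,\eps)$-search structure]
Let $E_1,\ldots,E_n$ be flats of dimension at most $j$ in $\R^d$. A $(j,k,\eps)$-search structure is a randomized data structure that, for every fixed $k$-flat $F$, returns with probability at least $0.9$ an index $i$ such that
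\[
\dist(E_i,F)\le(1+\eps)\min_{l}\dist(E_l,F).
\]
\end{definition}

Two special cases have a long history. For point queries ($k=0$), Magen~\cite{Magen} obtained polylogarithmic query time with quasi-polynomial space. Mahabadi~\cite{Mah} reduced the space to polynomial for lines, which left the case $j\ge2$. For point records ($j=0$), Andoni, Indyk, Krauthgamer and Nguyen~\cite{AIKN} answered line queries in time about $\sqrt n$ with polynomial space. Mulzer, Nguyen, Seiferth and Stein~\cite{MNSS} handled every $k$, with query time above $n^{k/(k+1)}$. As far as we know, it has remained open whether polynomial space allows polylogarithmic query time for any $j\ge2$ or any $k\ge1$. We show that it does for all of them.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all fixed integers $j,k\ge0$ and fixed $\eps\in(0,1]$. Any $n\ge2$ flats of dimension at most $j$ in $\R^d$ have a $(j,k,\eps)$-search structure with
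\[
\text{space }\ O\big(nd+n^{C((j+1)(k+1)+1/\eps^2)}\big)
\qquad\text{and query time }\ O\big(d\log n+\log^{C}n\big).
\]
The expected preprocessing time is $O\big(nd\log n+n^{C((j+1)(k+1)+1/\eps^2)}\big)$.
\end{theorem}

Throughout, constant factors may depend on $j$, $k$ and $\eps$, but constants in exponents are absolute. We work in the real RAM, where algebraic computations of constant size take unit time, and we allow Gaussian sampling during preprocessing. Nothing is assumed about the ratios of distances or the angles between flats.

\subsection{Why Coresets?}

Feldman, Volkov and Rus~\cite{FVR} summarize the distances from $n$ vectors to all $k$-dimensional subspaces by a few of the vectors themselves. They rescale the top $k$ singular directions one by one, rescale all other directions by a common factor, and then select vectors greedily through their outer products. The number selected depends on neither $n$ nor $d$. We use this idea in three ways.

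\textbf{Bounding the search region.}
One would like to cover the query flat by a net and ask a point query at each net point. However, the records near the flat may be spread arbitrarily far along it. The rescaling defined by their coreset contracts the long directions and barely changes distances to the flat. Afterwards a net of constant size is enough.

\textbf{Short names.}
Our coresets consist of scaled differences of input points, so each has a name of $O(k\log n)$ bits. We can therefore prepare a point structure for every possible coreset before seeing the query. If the coreset size grew with the dimension, the number of names would be quasi-polynomial even in dimension $\log n$.

\textbf{Forgetting the past.}
The search takes $O(\log n)$ rounds, each with polynomially many outcomes. There are too many histories to store. Since coresets can be merged and reduced, one coreset carries all that the next round needs.

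\subsection{Our contribution}

The table compares Theorem~\ref{thm:main} with the best high-dimensional bounds that we know of. It omits polynomial factors in $d$, and $t>0$ is an arbitrary constant. In~\cite{MNSS}, $n^\alpha$ and $n^{1+\sigma}$ are the query time and space of an underlying point structure, with $\alpha,\sigma>0$.

\begin{center}
\begin{tabular}{lllll}
Records & Query & Query time & Space & \\ \hline
$j$-flats & point & $\mathrm{polylog}\,n$ & $2^{\mathrm{polylog}\,n}$ & \cite{Magen}\\
lines & point & $\mathrm{polylog}\,n$ & $n^{O(1/\eps^2)}$ & \cite{Mah}\\
points & line & $n^{1/2+t}$ & $n^{O(1/\eps^2+1/t^2)}$ & \cite{AIKN}\\
points & $k$-flat & $n^{k/(k+1-\alpha)+t}$ & $n^{1+\sigma k/(k+1-\alpha)}$ & \cite{MNSS}\\ \hline
$j$-flats & point & $\mathrm{polylog}\,n$ & $n^{O(j+1/\eps^2)}$ & Theorem~\ref{thm:main}\\
points & $k$-flat & $\mathrm{polylog}\,n$ & $n^{O(k+1/\eps^2)}$ & Theorem~\ref{thm:main}\\
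$j$-flats & $k$-flat & $\mathrm{polylog}\,n$ & $n^{O((j+1)(k+1)+1/\eps^2)}$ & Theorem~\ref{thm:main}
\end{tabular}
\end{center}

\textbf{Open problems.}
For flat queries, the query time falls from polynomial in $n$ to polylogarithmic. For flat records, the space falls from quasi-polynomial to polynomial. Both follow from one reduction to $O(\log n)$ point queries. The dimensions of the flats and the accuracy enter the space exponent additively.

\textbf{Sparse regression.}
Take as records the spans of all $s$-subsets of a dictionary of $n$ vectors, for fixed $s$. With space $d\,n^{O(s^2+s/\eps^2)}$, Theorem~\ref{thm:main} finds a $(1+\eps)$-approximately best $s$-sparse representation of a query vector in time $O(d\log n)+\mathrm{polylog}\,n$. The structure of~\cite{HIM} for this problem uses less space, but makes about $n^{s-1}$ point queries.

\subsection{Related Work}

\textbf{Searching with flats.}
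We borrow two ideas from~\cite{AIKN,MNSS}. A random projection to constant dimension estimates distances within a polynomial factor, and points that cluster around a flat can be searched by discretizing the query. The reduction to dimension $O(\log n)$ goes back to~\cite{Magen}, and lines are replaced by suitable point sets in~\cite{Mah}. Basri, Hassner and Zelnik-Manor~\cite{BHZ} map subspaces to points, but their map does not in general preserve approximation ratios. For constant $d$, Agarwal, Rubin and Sharir~\cite{ARS} answer point queries among $j$-flats with space $n^{j+1}(\log(n)/\eps)^{O(1)}$ and polylogarithmic time, where the hidden exponents depend on $d$.

\textbf{Coresets.}
Subset coresets of dimension-independent size for sums of squared distances appear in~\cite{FVR,CEMMP}. See~\cite{LMW} for recent bounds for other powers. We need to control each distance separately, so we adapt the method of~\cite{FVR} and do not invoke its theorem. We write the rescaling in the ridge form used in~\cite{CMM}. Coresets for the maximum distance were built from ridge leverage scores in~\cite{EKMWZ}, and farthest-point selection was used to fit flats in~\cite{HV}. Our Theorem~\ref{thm:coreset} is a simple variant of these, proved by the classical analysis of QR factorization with column pivoting~\cite{GE}. The new step is to use coresets as the states of a search.

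\textbf{Point location.}
For lookups in constant dimension we use the structure of Agarwal, Aronov, Ezra and Zahl~\cite{AAEZ}. The external results that we need are stated in Section~\ref{sec:impl}.

\section{Coresets for Vectors Near a Subspace}\label{sec:coreset}

In this section and the next we work in $\R^m$ and assume $0<\eps\le1/10$. Put
\[
\beta=(k+2)2^k,\qquad \theta=\frac{\eps}{k+1},\qquad \eta=\frac{\eps\theta}{40}.
\]
Collections of vectors are indexed lists. Repetitions are allowed, and ties are broken by index.

\textbf{The rescaling.}
Let $K$ be a list of vectors, viewed as the columns of a matrix, and let $\rho>0$. Define
\begin{equation}\label{eq:norm}
\norm{y}_{K,\rho}^2=\min_{c}\Big(|c|^2+\frac{|y-Kc|^2}{\rho^2}\Big)
=y^T\Big(\rho^2I+\sum_{a\in K}aa^T\Big)^{-1}y .
\end{equation}
Thus a direction in which $K$ has singular value $\sigma$ is divided by $\sqrt{\rho^2+\sigma^2}$. The minimum is attained at $c(y)=(\rho^2I+K^TK)^{-1}K^Ty$. Hence
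\[
W_{K,\rho}\,y=\Big(c(y),\ \frac{y-Kc(y)}{\rho}\Big)
\]
is an injective linear map with $|W_{K,\rho}\,y|=\norm{y}_{K,\rho}$. The following properties are immediate.
\begin{itemize}
\item[(N1)] $\norm{y}_{K,\rho}\le|y|/\rho$ for every $y$, and $\norm{a}_{K,\rho}\le1$ for $a\in K$.
\item[(N2)] $\norm{y}_{K,\rho}$ is non-increasing in $\rho$.
\item[(N3)] If $W_{K,\rho}\,y=(c,e)$, then $y=Kc+\rho e$.
\end{itemize}

\textbf{The selection.}
For a finite list $Y$ and $\tau>0$, the procedure $\textsc{Coreset}(Y,\tau)$ starts with an empty list $K$. It then appends, $\min\{k,|Y|\}$ times, an unchosen $y\in Y$ that maximizes $\norm{y}_{K,\tau}$.

\begin{theorem}\label{thm:coreset}
Suppose there is a $k$-dimensional linear subspace within distance $\tau$ of every $y\in Y$. Then $K=\textsc{Coreset}(Y,\tau)$ satisfies $\norm{y}_{K,\tau}\le\beta$ for every $y\in Y$.
\end{theorem}

\begin{proof}
Chosen vectors have norm at most $1$ by (N1), so assume $|Y|>k$. Run one extra step, and call the chosen vectors $a_1,\ldots,a_{k+1}$. Extend each $y\in Y$ to $\hat y=(y,\tau e_y)$, where the $e_y$ are orthonormal. By~\eqref{eq:norm}, if $y$ is not among the first $l$ choices, then the squared distance from $\hat y$ to the span of $\hat a_1,\ldots,\hat a_l$ is
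\begin{equation}\label{eq:height}
\tau^2\big(1+\norm{y}^2_{(a_1,\ldots,a_l),\tau}\big).
\end{equation}
So each step takes the extended vector farthest from the span of the earlier ones. In the QR factorization $(\hat a_1,\ldots,\hat a_{k+1})=QR$ this gives
\[
R_{11}\ge\cdots\ge R_{k+1,k+1}=:h>0,\qquad |R_{il}|\le R_{ii}\quad(l\ge i).
\]
For every $u\in\R^{k+1}$, row $i$ of $Ru$ yields $|u_i|\le |Ru|/h+\sum_{l>i}|u_l|$. Backward induction on $i$ gives $\norm{u}_\infty\le2^k|Ru|/h$.

The projections of $a_1,\ldots,a_{k+1}$ onto the subspace are linearly dependent. Let $u$ be a dependence with $\norm{u}_\infty=1$. Then $|\sum_lu_la_l|\le(k+1)\tau$, and
\[
|Ru|^2=\Big|\sum_lu_la_l\Big|^2+\tau^2|u|^2\le(k+2)^2\tau^2 .
\]
Therefore $h\le\beta\tau$. For $l=k$, the quantity~\eqref{eq:height} is at most $h^2$, which proves the theorem.
\end{proof}

\subsection{Warm up: one flat query from a few point queries}

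Let $P$ be a finite list of points and $F$ a $k$-flat. Let $\pi$ be the orthogonal projection whose kernel is the direction space of $F$. Thus $\dist(y,F)=|\pi(y-f)|$ for every $f\in F$. Fix a point $p^*\in P$ closest to $F$, and put $r=\dist(p^*,F)$.

\begin{definition}\label{def:state}
A \emph{state} is a triple $(o,K,\rho)$, where $o\in P$, the list $K$ has at most $k$ vectors, and $\rho>0$. It is \emph{valid} if
\[
|\pi a|\le\theta\rho\ \text{ for all }a\in K,\qquad \norm{p^*-o}_{K,\rho}\le2\beta,\qquad r\le\rho .
\]
Its \emph{snapshot} contains one vector $w_p$, labeled by $p$, for each $p\in P$ with $\norm{p-o}_{K,\rho}\le2\beta$. This vector is $W_{K,\rho}(p-o)$ with every coordinate rounded down to a multiple of $\eta/\sqrt{m+k}$.
\end{definition}

Write $W=W_{K,\rho}$. The snapshot contains $w_o$, and each of its vectors satisfies $|w_p-W(p-o)|\le\eta$. Given $P$ and the state, the snapshot does not depend on $F$.

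The procedure $\textsc{Probe}(o,K,\rho)$ forms the $k$-flat $\tilde F=W(F-o)$. It takes a set $Z\subseteq\tilde F$ such that every point of $\tilde F$ of length at most $2\beta+1$ is within $\eta$ of $Z$. A grid in $\tilde F$ gives $|Z|=O(1)$. For each $z\in Z$ it asks for a $(1+\eps)$-approximate nearest neighbor of $z$ in the snapshot. It returns the labels of the answers.

\begin{claim}\label{cl:probe}
If $(o,K,\rho)$ is valid, then one of the points $p$ returned by $\textsc{Probe}(o,K,\rho)$ satisfies
\[
\dist(p,F)\le(1+\eps)^2r+4\eta\rho
\qquad\text{and}\qquad
\norm{p-p^*}_{K,\rho}\le\frac{3r}{\rho}+5\eta .
\]
\end{claim}

\begin{proof}
We first show that every $y\in\R^m$ satisfies
\begin{equation}\label{eq:distort}
\frac{\dist(y,F)}{1+\eps}\le\rho\cdot\dist(W(y-o),\tilde F)\le\dist(y,F).
\end{equation}
The right inequality is (N1). For the left one, take any $f\in F$ and write $W(y-f)=(c,e)$. By (N3) and validity,
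\[
\dist(y,F)=|\pi Kc+\rho\pi e|\le\theta\rho\norm{c}_1+\rho|e|\le(1+\theta\sqrt k)\,\rho\,|W(y-f)| .
\]
Now use $\theta\sqrt k\le\eps$ and minimize over $f$.

The vector $W(p^*-o)$ has length at most $2\beta$, so $w_{p^*}$ is in the snapshot. By~\eqref{eq:distort}, $W(p^*-o)$ is within $r/\rho\le1$ of $\tilde F$. Hence some $z\in Z$ satisfies
\begin{equation}\label{eq:z}
|W(p^*-o)-z|\le r/\rho+\eta .
\end{equation}
Let $p$ label the answer for this $z$. Accounting for the rounding of both $w_{p^*}$ and $w_p$,
\begin{equation}\label{eq:answer}
|W(p-o)-z|\le(1+\eps)(r/\rho+2\eta)+\eta\le(1+\eps)r/\rho+3.2\,\eta .
\end{equation}
Since $z\in\tilde F$, the first assertion follows from~\eqref{eq:distort} and~\eqref{eq:answer}. The second follows by adding~\eqref{eq:z} and~\eqref{eq:answer}.
\end{proof}

When $\rho$ is comparable to $r$, the first assertion solves the search problem. When $\rho$ is much larger, the second one locates $p^*$ well enough to build a valid state at scale $\rho/2$.

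\section{Reduction from Flat Search to Point Search}\label{sec:reduction}

We now replace the input flats by $O(n)$ candidate points and search these by repeated probes. The candidates depend on the query, but only through a constant number of real parameters. This will let us prepare all snapshots in advance.

\textbf{Notation.}
Write $E_i=\{u_i+U_is: s\in\R^j\}\subseteq\R^m$, where the columns of $U_i$ need not be independent. Fix the query $F$, and let $E_{i^*}$ be a closest input flat, at distance $r_0$. Put
\[
\kappa=200(j+1)^2,\qquad B=\kappa n,\qquad T=\lceil4\log_2B\rceil .
\]
Let $G$ be a $(j+k+1)\times m$ matrix of independent standard Gaussians, and define
\[
\est(y)=\dist(Gy,GF).
\]
Almost surely $GF$ is a graph over the first $k$ coordinates:
\[
GF=\{(v,\ x_0+Xv): v\in\R^k\}.
\]
We call $x=(x_0,X)\in\R^{(j+1)(k+1)}$ the \emph{sketch} of $F$. Let $\Pi$ be the orthogonal projection of $\R^{j+k+1}$ whose kernel is the direction space of $GF$. Both $\Pi$ and $\est$ are determined by $G$ and $x$.

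\textbf{Candidates.}
We have $\est(u_i+U_is)=|b_i+M_is|$, where $M_i=\Pi GU_i$ and $b_i=\Pi(Gu_i-(0,x_0))$. Apply Gram--Schmidt to the columns of $M_i$. This gives $s_i^1,\ldots,s_i^j\in\R^j$ such that the nonzero vectors $M_is_i^l$ form an orthonormal basis of the range of $M_i$. We set $s_i^l=0$ when column $l$ lies in the span of the earlier ones. The vector
\[
s_i^0=-\sum_{l=1}^j\langle b_i,M_is_i^l\rangle\, s_i^l
\]
minimizes $|b_i+M_is|$. Call the minimum $\mu_i$.

Fix an $(\eps/\kappa^2)$-net $\mathcal N$, of constant size, of the ball of radius $\kappa^2$ in $\R^j$. The list $P=P(x)$ consists of the $N=n|\mathcal N|=O(n)$ points
\begin{equation}\label{eq:cand}
p_{i,g}=u_i+U_i\Big(s_i^0+\mu_i\sum_{l=1}^jg_ls_i^l\Big)\in E_i,
\qquad 1\le i\le n,\quad g\in\mathcal N .
\end{equation}
For $j=0$ these are the input points. As before, $p^*\in P$ is closest to $F$ and $r=\dist(p^*,F)$.

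\begin{claim}\label{cl:sketch}
With probability at least $0.98$ over $G$, we have $r\le(1+\eps)r_0$ and
\begin{equation}\label{eq:coarse}
\dist(p,F)/B\le\est(p)\le B\cdot\dist(p,F)\qquad\text{for all }p\in P .
\end{equation}
\end{claim}

\begin{proof}
Fix $f\in F$. Since $\Pi G$ vanishes on the direction space of $F$, we have $\est(y)=|\Pi G\pi(y-f)|$. The restrictions of $G$ to this direction space and to its orthogonal complement are independent, and the first restriction determines $\Pi$. Condition on it. Then $\Pi G$ is a standard Gaussian map from the range of $\pi$ to a space of dimension $j+1$.

Let $\Gamma$ be a $(j+1)\times(j+1)$ standard Gaussian matrix, and let $\lambda\ge1$. By Markov's inequality for the squared Frobenius norm, its largest singular value exceeds $\lambda$ with probability at most $(j+1)^2/\lambda^2$. Its least singular value is at least $(j+1)^{-1/2}$ times the least distance from a column to the span of the others. Each such distance is distributed as the absolute value of a standard Gaussian. So the least singular value is below $1/\lambda$ with probability at most $(j+1)^{3/2}/\lambda$.

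The linear span $L_i$ of $\pi(E_i-f)$ has dimension at most $j+1$. In orthonormal bases, the restriction of $\Pi G$ to $L_i$ is distributed as a set of columns of $\Gamma$. Hence
\begin{equation}\label{eq:embed}
|v|/\lambda\le|\Pi Gv|\le\lambda|v|\qquad\text{for all }v\in L_i
\end{equation}
fails with probability at most $2(j+1)^2/\lambda$. With probability at least $0.98$, it holds for every $i$ with $\lambda=B$, and for $i^*$ with $\lambda=\kappa$. The former gives~\eqref{eq:coarse} at every point of every input flat.

Now take $i=i^*$, and let $u_i+U_is^*$ be at distance $r_0$ from $F$. By~\eqref{eq:embed}, $r_0/\kappa\le\mu_i\le\kappa r_0$. Since $b_i+M_is_i^0$ is orthogonal to the range of $M_i$,
\[
|M_i(s^*-s_i^0)|\le|b_i+M_is^*|\le\kappa r_0\le\kappa^2\mu_i .
\]
By the choice of $\mathcal N$, some candidate $u_i+U_is$ satisfies $|M_i(s-s^*)|\le\eps\mu_i/\kappa^2\le\eps r_0/\kappa$. The vector $\pi U_i(s-s^*)$ lies in $L_i$, and $\Pi G$ maps it to $M_i(s-s^*)$. By~\eqref{eq:embed} its length is at most $\eps r_0$. This candidate is therefore within $(1+\eps)r_0$ of $F$.
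\end{proof}

\begin{algorithm}[ht]
\caption{$\textsc{Flat-Search}(F)$}\label{alg}
\begin{algorithmic}[1]
\STATE $o\gets$ a point of $P$ that minimizes $\est$;\quad $\mu\gets\est(o)$;\quad $p_{\rm best}\gets o$
\STATE \textbf{if} $\mu=0$ \textbf{then return} $p_{\rm best}$
\STATE $\rho\gets2B^3\mu/\theta$;\quad $K\gets\textsc{Coreset}(\{p-o: p\in P,\ \est(p)\le B^2\mu\},\ \theta\rho)$
\FOR{$t=0,\ldots,T$}
\STATE $A\gets\textsc{Probe}(o,K,\rho)$
\STATE $p_{\rm best}\gets$ the point of $A\cup\{p_{\rm best}\}$ closest to $F$
\STATE $H\gets\{p\in A:\dist(p,F)\le\theta\rho/4\}$
\STATE \textbf{if} $H$ is empty \textbf{then return} $p_{\rm best}$
\STATE $o\gets$ the first point of $H$;\quad $\rho\gets\rho/2$
\STATE $K\gets\textsc{Coreset}(\{p-o:p\in H\}\cup\{a/2:a\in K\},\ \theta\rho)$
\ENDFOR
\STATE \textbf{return} $p_{\rm best}$
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:search}
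Suppose that~\eqref{eq:coarse} holds and that all point queries are answered correctly. Then Algorithm~\ref{alg} returns a candidate at distance at most $(1+4\eps)r$ from $F$.
\end{claim}

\begin{proof}
By~\eqref{eq:coarse}, after line 1 we have
\begin{equation}\label{eq:mu}
r\le\dist(o,F)\le B\mu\qquad\text{and}\qquad\mu\le\est(p^*)\le Br .
\end{equation}
If $\mu=0$ then $o\in F$, and we are done. Assume $\mu>0$, so that $r>0$.

\textbf{The first state is valid.}
By~\eqref{eq:mu}, $\est(p^*)\le B^2\mu$, so $p^*-o$ is in the list of line 3. Every $p$ with $\est(p)\le B^2\mu$, including $o$, is within $B^3\mu$ of $F$. Hence every vector $y$ of that list has $|\pi y|\le2B^3\mu=\theta\rho$. In particular this holds for the vectors of $K$. Theorem~\ref{thm:coreset}, applied to the kernel of $\pi$, and (N2) give $\norm{p^*-o}_{K,\rho}\le\beta$. Finally $r\le B\mu\le\rho$.

\textbf{Validity is preserved while $r\le\theta\rho/10$.}
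Consider a round that starts from a valid state $(o,K,\rho)$ with $r\le\theta\rho/10$. Since $\eta\le\theta/400$, the point $p$ of Claim~\ref{cl:probe} satisfies
\[
\dist(p,F)\le0.121\,\theta\rho+0.01\,\theta\rho\le\theta\rho/4,
\qquad\norm{p^*-p}_{K,\rho}\le\theta .
\]
Thus $p\in H$, and the round produces a new state $(o',K',\rho')$ with $\rho'=\rho/2$.

Let $Y$ be the list in line 10. Every $y\in Y$ has $|\pi y|\le\theta\rho'$. For differences of points of $H$ this follows from line 7, and for the vectors $a/2$ it follows from validity. So $K'$ meets the first condition of Definition~\ref{def:state}. Moreover, Theorem~\ref{thm:coreset} and (N2) give $\norm{y}_{K',\rho'}\le\beta$ for all $y\in Y$.

By (N3), $p^*-p=Kc+\rho e$ with $|c|,|e|\le\theta$. Therefore
\[
p^*-o'=(p-o')+\sum_{a\in K}2c_a\cdot\frac a2+\rho e .
\]
The vectors $p-o'$ and $a/2$ belong to $Y$. Using (N1) for the last term,
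\[
\norm{p^*-o'}_{K',\rho'}\le\beta+2\beta\norm{c}_1+2|e|\le\beta+2\beta\theta\sqrt k+2\theta\le2\beta .
\]
Also $r\le\theta\rho/10\le\rho'$, so the new state is valid.

\textbf{Some round finds a good point.}
By~\eqref{eq:mu}, the initial scale satisfies $\theta\rho\le2B^4r$. The scale halves in each round and $2^T\ge B^4$. By the previous step, the algorithm reaches a round $t\le T$ that starts from a valid state with $r>\theta\rho/10$. In this round $4\eta\rho=\eps\theta\rho/10<\eps r$. By Claim~\ref{cl:probe}, the probe returns a point at distance at most $(1+\eps)^2r+\eps r\le(1+4\eps)r$ from $F$. From then on $p_{\rm best}$ is at least this close.
\end{proof}

\subsection{Implementation}\label{sec:impl}

Lines 1, 3 and 5 of Algorithm~\ref{alg} refer to the whole list $P(x)$, which we have no time to write down. We replace them by lookups. The following published results are used.

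\begin{fact}[Subspace embedding; see~\cite{Woo}]\label{f:jl}
Let $L\subseteq\R^d$ be a linear subspace, and let $\Phi$ be an $m\times d$ matrix of independent $N(0,1/m)$ entries. If $m\ge C_0(\dim L+\log(1/\delta))/\eps^2$ for an absolute constant $C_0$, then with probability at least $1-\delta$ we have $(1-\eps)|v|\le|\Phi v|\le(1+\eps)|v|$ for all $v\in L$.
\end{fact}

\begin{fact}[Point search~\cite{KOR}]\label{f:ann}
For fixed $\eps$, any $N$ points in $\R^m$ can be preprocessed with time and space $(N+m)^{O(1/\eps^2)}$ so that a $(1+\eps)$-approximate nearest neighbor of any fixed query point is found in time $(m+\log N)^{O(1)}$ with probability at least $2/3$.
\end{fact}

\begin{fact}[Semi-algebraic sets~\cite{BPR,AAEZ}]\label{f:loc}
Fix $D\ge1$, and take $M$ semi-algebraic subsets of $\R^D$, each defined by $O(1)$ polynomials of degree $O(1)$.
\begin{itemize}
\item[(a)] The points of $\R^D$ have $O(M^D)$ distinct membership vectors, and these can be listed in time $M^{O(D)}$.
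\item[(b)] Given weights on the sets, one can build in expected time and space $O(M^{D+1})$ a structure that computes in time $O(\log M)$ the total weight of the sets containing a query point.
\end{itemize}
\end{fact}

\textbf{Lookups.}
Let $D=(j+1)(k+1)+1$, so that $(x,\rho)\in\R^D$. Call a function or predicate \emph{simple} if it is computed from $(x,\rho)$ and $O(1)$ stored real numbers by $O(1)$ arithmetic operations, square roots and comparisons. Predicates are taken to be false when $\rho\le0$. By quantifier elimination, a simple predicate defines a set of the kind in Fact~\ref{f:loc}, whose description can be computed in constant time.

Given $M$ simple predicates, list their $J=O(M^D)$ possible truth vectors. Give the predicates independent uniform weights from $\{1,\ldots,J^2\}$. Two distinct truth vectors have the same total weight with probability at most $1/J^2$. So all totals are distinct with probability at least $1/2$, and we repeat until they are. Fact~\ref{f:loc}(b) and a binary search among the totals then find, in time $O(\log M)$, a record attached to the truth vector of $(x,\rho)$. Apart from the records, this \emph{lookup table} takes space and expected preprocessing time $M^{O(D)}$.

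\textbf{Names.}
The name of the candidate $p_{i,g}$ is $(i,g)$. By induction over the rounds, each vector of a list $K$ passed to \textsc{Probe} has the form $2^{-l}(p-p')$, where $p,p'$ are candidates and $0\le l\le T$. Its name consists of $l$ and the names of $p$ and $p'$. So the pairs $(o,K)$ have at most
\begin{equation}\label{eq:names}
N\big(N^2(T+1)+1\big)^k=n^{O(k+1)}
\end{equation}
names. The set of names does not depend on the query.

Fix names for $o$, $K$ and a further candidate $p$. The coefficient vector in~\eqref{eq:cand} is a simple function, with stored numbers $Gu_i$, $GU_i$ and $g$. So is $\est(p)$. Hence $p-o$ and the vectors of $K$ are linear combinations, with simple coefficients, of at most $(2k+2)(j+1)$ fixed vectors of $\R^m$. Storing the Gram matrix of these vectors shows that $c(p-o)$ and $\norm{p-o}_{K,\rho}$ are simple. Any one coordinate of $(p-o-Kc(p-o))/\rho$ needs in addition only the same coordinate of each fixed vector. Thus every coordinate of $W_{K,\rho}(p-o)$ is simple, with a bound independent of $m$ and $n$.

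\textbf{The tables.}
We build three kinds of lookup tables.
\begin{enumerate}
\item For line 1, use the $N^2$ predicates $\est(p)\le\est(p')$. Their truth vector determines the name of $o$, which is the record.

\item For line 3, build one table for each name of $(o,K)$ with $|K|<k$. Use the $O(N^2)$ predicates
\[
\est(p)\le B^2\est(o)\qquad\text{and}\qquad\norm{p-o}_{K,\theta\rho}\le\norm{p'-o}_{K,\theta\rho}.
\]
Together with the name of $K$, their truth vector determines the next choice of \textsc{Coreset}, or shows that no vector remains. So line 3 takes at most $k$ lookups.

\item For line 5, build one table for each round $t$ and each name of $(o,K)$. Use the predicates $\norm{p-o}_{K,\rho}\le2\beta$. Add the predicates stating that a given coordinate of $W_{K,\rho}(p-o)$ is at least a given multiple of $\eta/\sqrt{m+k}$ in $[-2\beta,2\beta]$. These $O(Nm^{3/2})$ predicates determine the snapshot and the names of its labels. The record holds the snapshot and $O(\log n)$ copies of the structure of Fact~\ref{f:ann} for it. All copies in all records use independent randomness. A point query takes the best answer among the copies.
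\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1/10$ and aim for the factor $1+10\eps$, since replacing $\eps$ by $\eps/10$ then gives the theorem. Draw $\Phi$ as in Fact~\ref{f:jl}, for dimension $j+k+1$ and $\delta=1/(100n)$, so that $m=O(\log n)$. Draw $G$, and build the tables for $\Phi E_1,\ldots,\Phi E_n$. Given $F$, compute $\Phi F$, which is almost surely a $k$-flat, and its sketch $x$. Run Algorithm~\ref{alg} on $\Phi F$. If it returns $p_{i,g}$, output $i$.

\emph{Correctness.}
Each set $E_i-F$ lies in a linear subspace of dimension at most $j+k+1$. So with probability at least $0.99$, the map $\Phi$ preserves all $n$ distances $\dist(E_i,F)$ up to $1\pm\eps$. The conclusions of Claim~\ref{cl:sketch} hold with probability at least $0.98$.

Condition on $\Phi$, $G$ and the point structures for the rounds before $t$. This fixes the record and the query points of round $t$, while the point structures in that record have fresh randomness. With $O(\log n)$ copies, a union bound shows that all $O(T)$ point queries are answered correctly with probability at least $0.99$.

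All three events hold with probability at least $0.96$. In that case, Claims~\ref{cl:sketch} and~\ref{cl:search} bound the approximation factor by
\[
(1+4\eps)(1+\eps)\cdot\frac{1+\eps}{1-\eps}\le1+10\eps .
\]

\emph{Query time.}
Computing $\Phi F$ takes time $O(d\log n)$. There are $O(\log n)$ lookups, each of time $O(\log n)$. A round handles $O(1)$ named vectors, and each can be computed from its name and $x$ in time $O(m)$. The flat $\tilde F$, the net $Z$, and lines 6--10 therefore take time $O(m)$ per round. Each of the $O(\log n)$ point queries is in dimension at most $m+k$ and takes time $(\log n)^{O(1)}$.

\emph{Space and preprocessing.}
By~\eqref{eq:names}, there are $n^{O(k+1)}$ tables. Each has $O(n^2)$ predicates, and hence size $n^{O(D)}$ and $n^{O(D)}$ records. A record takes space and preprocessing time $n^{O(1/\eps^2)}$. The total is $n^{O(D+1/\eps^2)}$. Storing the input and $\Phi$ takes space $O(nd)$, and projecting the input takes time $O(nd\log n)$.
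\end{proof}

The failure probability can be reduced to any $\delta\in(0,1/2)$ by building $O(\log(1/\delta))$ independent structures and returning the closest of their answers.

\section{Conclusion}

For flats of fixed dimension, approximate nearest neighbor search needs only polynomial space and polylogarithmic time after the query is projected, as it does for points. The search keeps a single coreset as its state. Because the coreset is built from a bounded number of named points, all states can be prepared in advance.

The constant factors in our bounds grow at least exponentially with $j$ and $k$, and we prove no lower bound on the space. Two natural next questions are whether the query time can be made polynomial in $j$ and $k$, and whether the product $(j+1)(k+1)$ in the exponent can be replaced by a sum.

\end{document}
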